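\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\RN{\mathbb{R}^N}
\def\RE{\mathbb R}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\pa{\partial}
\def\de{\delta}
\def\Om{\Omega}
\def\Ga{\Gamma}
\def\na{\nabla}
\def\dist{\operatorname{dist}}

\title[Characterization of hyperplanes]{Characterization of hyperplanes \\
as stationary isothermic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Om\subset\RN$ be the region above the graph of a continuous function.
Let heat flow into $\Om$, either freely from its complement or from its boundary kept at
temperature one. A hypersurface is stationary isothermic if the temperature is constant on it at
each time. Such a surface was known to force $\Om$ to be a half-space in low dimensions, or under
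restrictions on the growth or the curvature of the graph. We prove that this is true in every
dimension, with no restriction. In particular, a continuous entire graph that bisects all the balls
centered on it is a hyperplane, also in the dimensions in which Bernstein's theorem for minimal graphs
fails. The proofs rest on the behavior of the temperature for large times. They are
suggested by the expansion for large radii with which Magnanini and Marini \cite{MM} characterized
$K$-dense sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be a domain of $\RN$, $N\ge2$, whose boundary is non-empty and continuous (locally, $\Om$ is
one side of the graph of a continuous function). Set $E=\RN\setminus\Om$ and $d(x)=\dist(x,E)$.
We consider two solutions of the heat equation. The first one,
\[
u(x,t)=\int_E G_t(x-z)\,dz,\qquad G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t},
\]
solves the {\it Cauchy problem} whose initial datum is the characteristic function of $E$.
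The second one, $v$, solves the {\it Dirichlet problem} in $\Om$ with initial value $0$ and boundary
value $1$. Precisely, $v(x,t)=\PP_x(\tau\le t)$, where $\tau$ is the first time at which the Brownian
motion $X_t$ generated by $\Delta$ belongs to $E$.

A topological hypersurface $\Ga$, however small, is a {\it stationary isothermic surface} for $u$ if
\begin{equation}
\label{stat}
u(x,t)=a(t)\ \mbox{ for }\ x\in\Ga,\ t>0,
\end{equation}
for some function $a$. The definition for $v$ is the same, with $\Ga\subset\Om$.
Since $G_t$ is a superposition of characteristic functions of balls, \eqref{stat} holds whenever
\begin{equation}
\label{dense}
V(\Om\cap B(x,r))=c(r)\ \mbox{ for }\ x\in\Ga,\ r>0,
\end{equation}
where $V$ is the volume. For $\Ga=\pa\Om$, this condition defines the {\it uniformly dense} domains of
\cite{MPrS}. They are the $K$-dense sets of \cite{MM} when $K$ is a ball and infinite volume is allowed.

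Magnanini and Sakaguchi \cite{MS1} proved that, among bounded domains, only balls contain a closed stationary
isothermic surface for $v$ (the {\it Matzoh ball soup} problem). For unbounded domains, the basic question is
whether an entire graph with such a surface must be flat. It was studied in \cite{MS2,MS3,MS4,Sa}.
We answer it for both problems.

\begin{thm}
\label{th:main}
Let $\varphi:\RE^{N-1}\to\RE$ be continuous and let $\Om=\{(x',x_N):x_N>\varphi(x')\}$.
If $u$ or $v$ has a stationary isothermic surface, then $\Om$ is a half-space.
\par
In particular, half-spaces are the only uniformly dense epigraphs.
\end{thm}

To our knowledge, the best previous results are the following ones, some of which require mild regularity
assumptions.
\begin{itemize}
\item[(i)] For $v$, the conclusion holds if $N\le3$, if $\varphi$ is globally Lipschitz, or under certain sign
conditions on the curvatures \cite{MS3}. It also holds if the oscillation of $\varphi$ on unit balls is
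bounded \cite{Sa}.
\item[(ii)] For $u$ and $\Ga\cap\pa\Om=\emptyset$, there are results under conditions on $\varphi$ at infinity
\cite{MS4,Sa}, and a classification for $N=3$ \cite{MPeS}.
\item[(iii)] The boundary of a uniformly dense domain has constant mean curvature \cite{MPrS} (see also
\cite{Ni}). Hence a uniformly dense epigraph is a half-space if $N\le8$, by Bernstein's theorem \cite{Si}.
\end{itemize}

Our arguments also reach domains that are not epigraphs. We call a connected $C^1$ hypersurface $\Ga$
{\it parallel} to $\pa\Om$, at distance $R\ge0$, in either of two cases:
\begin{itemize}
\item $R=0$ and $\Ga=\pa\Om$;
\item $R>0$, $\Ga=\{d=R\}$ is the boundary of the $C^1$ domain $D=\{d>R\}$, and each point of $\pa\Om$ has
distance $R$ from $\Ga$.
\end{itemize}

\begin{thm}
\label{th:second}
Let $\Ga$ be parallel to $\pa\Om$.
\begin{itemize}
\item[(i)] If $\Ga$ is stationary for $v$ and both $\Om$ and $E$ contain arbitrarily large balls, then $\Om$
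is a half-space.
\item[(ii)] If $\Ga$ is stationary for $u$ and, for $A=\Om$ or $A=E$ and some $\de>0$, we have
$V(A\cap B(0,r))=O(r^{N-\de})$ as $r\to\infty$, then $\pa\Om$ is a sphere or a spherical cylinder.
\end{itemize}
\end{thm}

We do not obtain a classification of all unbounded domains. For instance, those with periodic
boundary are not covered.

Let us recall how the earlier proofs work. The limit $t\to0^+$ (that is, small radii in \eqref{dense}) shows that
$\Ga$ is parallel to $\pa\Om$ and that its principal curvatures $k_j$ satisfy
\begin{equation}
\label{wein}
\prod_{j=1}^{N-1}(1+Rk_j)=\mbox{const.}\ \mbox{ if } R>0,\qquad
\sum_{j=1}^{N-1}k_j=\mbox{const.}\ \mbox{ if } R=0.
\end{equation}
One then looks for a Liouville theorem for \eqref{wein}, or slides $\Om$ against its translates. Both methods
need some control at infinity when $N$ is large. In fact, for $R=0$ and $N\ge9$, equation \eqref{wein} has entire
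solutions that are not affine \cite{BDG}.

Magnanini and Marini met a similar obstacle in \cite{MM}. For $N\ge 3$, the curvature condition given by small radii
did not identify $K$-dense sets, and they turned to the largest radii, where the density condition yields a
second pointwise identity. We borrow this idea. For an unbounded set, the largest radii correspond to
$t\to\infty$. We shall see that, if $\Ga$ is the graph of $\psi$, then
\begin{equation}
\label{large}
u(x,t)=a(t)+p(t)\,\big[\psi(x')-x_N+o(1)\big]\ \mbox{ as }\ t\to\infty,
\end{equation}
where $p(t)\ge c\,t^{-N/2}$. This formula has two consequences: $\psi$ is a polynomial, and $\Delta\psi$ is
constant. Only affine functions of this kind satisfy \eqref{wein}. (Polynomials have been extracted from
wide Gaussians or from moments in other settings, as in \cite{KP} for uniformly distributed measures and in
\cite{AQ} for compactly supported data.)

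For $v$, large times produce a positive harmonic function $h$ in $\Om$ that vanishes on $\pa\Om$ and equals
$R$ on $\Ga$. Seen from $D$, the normal derivative of $h$ on $\Ga$ is at most $1$. Seen from the layer
between $\pa\Om$ and $\Ga$, a weighted mean of it exceeds $1$, unless $\Ga$ is flat.

The Cauchy problem is treated in Section 2 and the Dirichlet problem in Section 3.

\section{The proofs for the Cauchy problem}

Let $\Ga$ be parallel to $\pa\Om$ at distance $R$, and let $\nu$ be its unit normal pointing into $D$
(into $\Om$, if $R=0$). When $\Ga$ is smooth, its principal curvatures $k_j$ are taken non-negative if that side
is convex, and we set $H=\sum_jk_j$.

Suppose that $R>0$, and let $z$ be a point of $E$ nearest to $y\in\Ga$. The ball $B(z,R)$ does not meet $D$ and
touches $\Ga$ at $y$. Therefore $z$ is unique and equals
\[
T(y)=y-R\,\nu(y),
\]
and $1+Rk_j\ge0$ if $\Ga$ is smooth. The last requirement in the definition of a parallel surface says that
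$T(\Ga)=\pa\Om$. We put
\[
U=\{y\in\Ga:1+Rk_j(y)>0\mbox{ for all } j\},\qquad
u_0(t)=\int_R^\infty\frac{e^{-s^2/4t}}{\sqrt{4\pi t}}\,ds.
\]

We begin with the information given by small times. It is essentially known (see \cite{Va,MS1,MPrS}), and we
include a proof because we assume little regularity.

\begin{lem}
\label{small}
The following formulas hold as $t\to0^+$.
\begin{itemize}
\item[(i)] For $x\in\RN$, both $-4t\log u(x,t)$ and $-4t\log v(x,t)$ tend to $d(x)^2$, and
$-4t\log[1-u(x,t)]$ tends to $\dist(x,\Om)^2$.
\item[(ii)] If $\Ga$ is smooth and parallel to $\pa\Om$ at distance $R>0$, and $y\in U$, then $\pa\Om$ is smooth
near $T(y)$ and
\[
\lim\frac{u(y,t)}{u_0(t)}=\lim\frac{v(y,t)}{2u_0(t)}=\prod_j\,[1+Rk_j(y)]^{1/2}.
\]
\item[(iii)] If $\pa\Om$ is smooth near $y\in\pa\Om$, then $u(y,t)=\frac12+H(y)\sqrt{t/4\pi}+o(\sqrt t)$.
\end{itemize}
\end{lem}

\begin{proof}
We use the standard estimate
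\begin{equation}
\label{exit}
\PP_x\big(X\mbox{ leaves }B(x,\rho)\mbox{ by time }t\big)\le C_{\rho,\rho'}\,e^{-\rho'^2/4t}
\ \mbox{ for }\ 0<\rho'<\rho.
\end{equation}

(i) The formulas for $u$ and $1-u$ follow from Laplace's principle, since $E$ is the closure of its interior
and $\Om$ is open. The one for $v$ follows from $u\le v\le 1$ and \eqref{exit}.

(ii) The map $T$ is an immersion near $y$. By invariance of domain, near $z=T(y)$ the manifold $\pa\Om$
coincides with the smooth parallel surface, whose curvatures at $z$ are $\kappa_j=k_j/(1+Rk_j)$.
In suitable coordinates $\xi$ centered at $z$, we have $y=Re_N$, and $E$ is locally given by
\[
\xi_N=\tfrac12\sum_j\kappa_j\xi_j^2+o(|\xi'|^2)-\rho,\qquad\rho\ge0.
\]
Thus,
\[
|y-\xi|^2=R^2+\sum_j(1-R\kappa_j)\,\xi_j^2+2R\rho+o(|\xi'|^2+\rho).
\]
Outside any neighborhood of $z$, the set $E$ has distance larger than $R$ from $y$. Since
$1-R\kappa_j=(1+Rk_j)^{-1}$, Laplace's method gives the formula for $u$.

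By the strong Markov property, $u(y,t)=\EE_y[u(X_\tau,t-\tau);\tau\le t]$. As $s\to0^+$, $u(\cdot,s)$ tends to
$1/2$ uniformly on a neighborhood $W$ of $z$ in $\pa\Om$. Also, $\PP_y(\tau\le t,\,X_\tau\notin W)=o(u_0(t))$ by
\eqref{exit}. Hence $u(y,t)=[\frac12+o(1)]\,v(y,t)+o(u_0(t))$, and the formula for $v$ follows.

(iii) Up to $o(\sqrt t)$, the difference $u(y,t)-\frac12$ is the integral of
$\frac12\sum_jk_j\xi_j^2\,G_t(\xi',0)$ over $\RE^{N-1}$, which equals $H\sqrt{t/4\pi}$.
\end{proof}

\begin{cor}
\label{curv}
Let $\Ga$ be smooth, parallel to $\pa\Om$ and stationary for $u$. If $R=0$, then $H$ is constant on $\Ga$.
If $R>0$, then $\prod_j(1+Rk_j)$ is constant on $U$.
\end{cor}

For an epigraph, a small stationary piece always extends to a parallel surface. To deal with $v$, we introduce
for $\la>0$ the function
\begin{equation}
\label{w}
w_\la(x)=\EE_x\,e^{-\la^2\tau}=\la^2\int_0^\infty e^{-\la^2t}\,v(x,t)\,dt.
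\end{equation}
It solves $\Delta w_\la=\la^2w_\la$ in $\Om$, and hence it is real analytic there. A surface is stationary for $v$
if and only if every $w_\la$ is constant on it.

\begin{lem}
\label{extend}
Under the assumptions of Theorem \ref{th:main}, there is a stationary surface $\Ga$ that is the graph of a real
analytic function $\psi:\RE^{N-1}\to\RE$. It is parallel to $\pa\Om$, possibly after reversing the $x_N$-axis and
replacing $u$ by $1-u$ in the case of the Cauchy problem.
\end{lem}

\begin{proof}
Let $F=u(\cdot,1)$ on $\RN$, or $F=w_1$ on $\Om$, according to the case. We have $\pa_NF<0$. For $u$, this is because
\begin{equation}
\label{p}
-\pa_Nu(x,t)=\int_{\RE^{N-1}}G_t\big(x'-z',x_N-\varphi(z')\big)\,dz'.
\end{equation}
As to $w_1$, it is positive, it is non-increasing in $x_N$ (since $\Om+se_N\subset\Om$ for $s>0$), and it tends to
$0$ as $x_N\to\infty$. So the strong maximum principle applies to $\pa_Nw_1$.

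The level sets of $F$ are thus analytic hypersurfaces, locally graphs over $\RE^{N-1}$. The given stationary surface is
an open subset of one of them. Let $\Ga$ be a component of that level set which meets the given surface. By analytic
continuation, each function $u(\cdot,t)$, or each $w_\la$, is constant on $\Ga$. Hence $\Ga$ is stationary.

By Lemma \ref{small}(i), the signed distance $d-\dist(\cdot,\Om)$ equals a constant $R$ on $\Ga$. We have $R>0$ for $v$.
For $u$, we can assume that $R\ge0$ after the change described in the statement.
Since $\overline\Om+se_N\subset\Om$ for $s>0$, the signed distance increases strictly from $-\infty$ to $\infty$ along
each vertical line. Its level set of height $R$ is therefore a continuous entire graph. As $\Ga$ is open and closed
in this graph, the two coincide.

It remains to check that $T(\Ga)=\pa\Om$ when $R>0$. The map $x'\mapsto T(x',\psi(x'))'$ is continuous and moves
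points of $\RE^{N-1}$ by at most $R$, so it is onto by Brouwer's theorem. Since $T(\Ga)$ lies in the graph $\pa\Om$,
it is all of $\pa\Om$.
\end{proof}

We now come to large times.

\begin{thm}
\label{th:large}
Let $\Om$ be an epigraph and let the graph of a real analytic function $\psi$ on $\RE^{N-1}$ be stationary for $u$.
Then \eqref{large} holds in $C^\infty_{\rm loc}(\RN)$, with $p(t)=-\pa_Nu(0,t)$.
\par
Consequently, $\psi$ is a polynomial and $\Delta\psi$ is constant.
\end{thm}

\begin{proof}
By restricting the integral in \eqref{p} to $|z'|\le1$, we see that $p(t)\ge c\,t^{-N/2}$ for $t\ge1$.
Write $z=(z',\varphi(z'))$ and let $\mu_t$ be the probability measure $p(t)^{-1}G_t(z)\,dz'$. Then
\begin{equation}
\label{ratio}
-\frac{\pa_Nu(x,t)}{p(t)}=\int\exp\Big(\frac{2x\cdot z-x\cdot x}{4t}\Big)\,d\mu_t,
\end{equation}
and the right-hand side is an entire function of $x\in\mathbb C^N$.

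Let $|x|\le M$. Where $|z|\le t^{2/3}$, the integrand in \eqref{ratio} is $1+O(t^{-1/3})$. For $t$ large,
the contribution of the remaining set is at most
\[
C\int_{|z|>t^{2/3}}e^{-|z|^2/8t}\,dz'\le C\,e^{-t^{1/3}/16}\int_{\RE^{N-1}}e^{-|z'|^2/16t}\,dz',
\]
which tends to $0$; the same bound holds for the $\mu_t$-measure of that set. Thus \eqref{ratio} tends to $1$ locally
uniformly on $\mathbb C^N$, and hence in $C^\infty_{\rm loc}(\RN)$. Since
\[
u(x,t)-a(t)=\int_{\psi(x')}^{x_N}\pa_Nu(x',s,t)\,ds,
\]
formula \eqref{large} follows.

The initial datum is bounded, so $|\pa^\alpha u|\le C_\alpha t^{-|\alpha|/2}$. If $|\alpha|>N$, then
$\pa^\alpha u/p(t)\to0$, and \eqref{large} shows that $\pa^\alpha\psi=0$. Thus $\psi$ is a polynomial.

Finally, on the graph of $\psi$ we have $\Delta u=\pa_tu=a'(t)$. By \eqref{large},
\[
\Delta\psi(x')=\lim_{t\to\infty}\frac{a'(t)}{p(t)},
\]
and the right-hand side does not depend on $x'$.
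\end{proof}

The two ends of the time axis are compatible only in the flat case.

\begin{lem}
\label{poly}
Let $\Ga$ be the graph, with either orientation, of a polynomial $\psi$ with constant Laplacian.
If $\Ga$ satisfies the conclusion of Corollary \ref{curv}, then $\psi$ is affine.
\end{lem}

\begin{proof}
Suppose that $\psi$ has degree $m\ge2$, and let $\psi_m$ be its homogeneous part of degree $m$.
Let $\theta$ be a critical point of $\psi_m$ on the unit sphere of $\RE^{N-1}$ with $\psi_m(\theta)\ne0$;
an extremum point of largest modulus is one such. By Euler's identity,
\begin{equation}
\label{euler}
\na\psi_m(\theta)=m\,\psi_m(\theta)\,\theta\ne0,\qquad
\na^2\psi_m(\theta)\,\theta\cdot\theta=m(m-1)\,\psi_m(\theta).
\end{equation}
At the point of $\Ga$ above $r\theta$, as $r\to\infty$, we then have
\[
|k_j|\le|\na^2\psi|\,(1+|\na\psi|^2)^{-1/2}=O(r^{-1}).
\]
If $R=0$, it follows that $H\equiv0$. If $R>0$, these points eventually belong to $U$, and so $\prod_j(1+Rk_j)=1$ on $U$.
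In both cases, $H=O(r^{-2})$ at these points. On the other hand, by \eqref{euler},
\[
\pm H=\frac{(1+|\na\psi|^2)\,\Delta\psi-\na^2\psi\,\na\psi\cdot\na\psi}{(1+|\na\psi|^2)^{3/2}}
=\frac{\Delta\psi_m(\theta)-m(m-1)\,\psi_m(\theta)}{m\,|\psi_m(\theta)|\,r}+O(r^{-2}).
\]
Therefore,
\begin{equation}
\label{top}
\Delta\psi_m(\theta)=m(m-1)\,\psi_m(\theta)\ne0.
\end{equation}

If $m\ge3$, then $\psi_m$ is harmonic, which contradicts \eqref{top}. If $m=2$, then \eqref{top} says that each non-zero
eigenvalue of the matrix $\na^2\psi$ equals its trace. Hence this matrix has rank one, and $\Ga$ has exactly one
non-zero principal curvature at each point. This contradicts both $H=0$ and $\prod_j(1+Rk_j)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} for $u$]
By Theorem \ref{th:large}, Corollary \ref{curv} and Lemma \ref{poly}, the surface $\Ga$ of Lemma \ref{extend} is a
hyperplane. So is $\pa\Om$, which is parallel to it.
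\end{proof}

When one side of $\pa\Om$ is thin, large times produce a quadric.

\begin{proof}[Proof of Theorem \ref{th:second}(ii)]
Let $f(x,t)=\int_AG_t(x-z)\,dz$, so that $f=u$ or $f=1-u$. We can assume that $0\in\Ga$, and we set $b(t)=f(0,t)$.
For $t\ge 1$, we have $c\,t^{-N/2}\le b(t)\le C\,t^{-\de/2}$. By the upper bound, there are times $t_i\to\infty$ at which
\[
|\Delta f(0,t_i)|=|b'(t_i)|\ge\frac{\de\,b(t_i)}{4\,t_i}.
\]
For $x$ in a compact set and $|z|\le t^{3/5}$, we have $|\na^3G_t(x-z)|\le C\,t^{-6/5}G_t(z)$. The integral of
$|\na^3G_t(x-z)|$ over $|z|>t^{3/5}$ decays faster than any power of $t$. Hence
$|\na^3f(x,t)|\le C\,t^{-6/5}\,b(t)$. By Taylor's formula, a subsequence of
\[
\frac{f(x,t_i)-b(t_i)}{|\na f(0,t_i)|+|\na^2f(0,t_i)|}
\]
converges to a non-zero polynomial of degree at most $2$, which vanishes on $\Ga$.

Since $\Ga$ is a closed connected $C^1$ hypersurface, it is a hyperplane or a component of a non-singular quadric.
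Suppose that it is a hyperplane or a component of a cylinder over a hyperboloid (here and below, a cylinder may have no flat factor).
Then each side of $\Ga$ contains an open cone lying at distance more than $2R$ from $\Ga$. One of these cones is in
$\Om$ and the other one is in $E$, against the growth assumption. Cylinders over paraboloids are ruled out by
Corollary \ref{curv} and Lemma \ref{poly}.

Thus $\Ga$ is a cylinder over an ellipsoid with semi-axes $a_1\ge\dots\ge a_n$, $n\ge2$.
If $R>0$, then $U\neq\emptyset$, for otherwise $\pa\Om=T(\Ga)$ would have zero $(N-1)$-dimensional measure.
By Corollary \ref{curv}, $U$ is closed, and hence $U=\Ga$.
The non-zero curvatures of $\Ga$ have one sign. At the ends of the longest and of the shortest axis, their moduli are
respectively $a_1/a_{j+1}^2$ and $a_n/a_j^2$, for $j=1,\dots,n-1$. If $a_1>a_n$, then $a_1/a_{j+1}^2>a_n/a_j^2$ for every $j$,
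which contradicts Corollary \ref{curv}. So the ellipsoid is a sphere, and the conclusion follows.
\end{proof}

\section{The proofs for the Dirichlet problem}

An epigraph and its complement contain arbitrarily large balls. Hence, by Lemma \ref{extend}, Theorem \ref{th:main} for $v$
is a special case of Theorem \ref{th:second}(i), whose assumptions are in force throughout this section.
Notice that $R>0$. We denote by $L=\{0<d<R\}$ the layer between $\pa\Om$ and $\Ga$, and by $c$ and $C$ positive constants that
do not depend on the point considered.

First, we show that the temperature on $\Ga$ is the same as for a half-space.

\begin{lem}
\label{planar}
On $\Ga$ we have $w_\la=e^{-\la R}$ for every $\la>0$, that is, $v=2u_0$.
\end{lem}

\begin{proof}
Take a large ball in $E$ and inflate it until it touches $\pa\Om$, at a point $T(y)$, say. Since $B(y,R)\subset\Om$,
the point $y$ has distance $R$ from the inflated ball. Therefore $w_\la(y)$ is not smaller than the value that the function
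\eqref{w} for the exterior of this ball takes at distance $R$ from it. This value tends to $e^{-\la R}$ as the radius
tends to infinity. Since $w_\la$ is constant on $\Ga$, we get $w_\la\ge e^{-\la R}$ there.

Next, take a large ball in $D$ and inflate it until it touches $\Ga$. The concentric ball with radius larger by $R$ is
contained in $\Om$. Comparison with the function \eqref{w} for this ball gives $w_\la\le e^{-\la R}$ on $\Ga$.
\end{proof}

In \eqref{w}, large times correspond to small values of $\la$. Let $\sigma$ be the exit time from $L$.

\begin{lem}
\label{harm}
We have $\sup_{x\in L}\EE_x\sigma<\infty$. Along a sequence $\la\to0^+$, the functions $(1-w_\la)/\la$ converge locally uniformly
in $\Om$ to a positive harmonic function $h$, such that $h=R$ on $\Ga$ and
\begin{equation}
\label{hm}
h(x)=R\;\PP_x(X_\sigma\in\Ga)\ \mbox{ for }\ x\in L.
\end{equation}
\end{lem}

\begin{proof}
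Each $x\in L$ lies within distance $2R$ of some $y\in\Ga$. By Harnack's inequality in $B(y,R)$, we have $w_1\ge c$ on $B(y,R/2)$.
The motion started at $x$ belongs to $B(y,R/2)$ at time $1$ with probability at least $c$. Whether or not it has met $E$
before, this gives $w_1(x)\ge c$, with a new constant. Since $w_1(x)\le\PP_x(\tau\le t_0)+e^{-t_0}$ and $\sigma\le\tau$,
there is a $t_0$ such that $\PP_x(\sigma\le t_0)\ge c/2$ on $L$. The Markov property then yields the bound on $\EE_x\sigma$.

By Lemma \ref{planar}, for $x\in L$ we have
\[
1-w_\la(x)=\EE_x\big[1-e^{-\la^2\sigma}\big]+(1-e^{-\la R})\,\EE_x\big[e^{-\la^2\sigma};X_\sigma\in\Ga\big].
\]
Hence $(1-w_\la)/\la$ tends to the right-hand side of \eqref{hm} in $L$, and to $R$ on $\Ga$. These functions are non-negative
and their Laplacians are bounded by $\la$ in $\Om$. Harnack's inequality and interior estimates complete the proof.
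\end{proof}

The function $h$ supplies uniform curvature bounds, which \eqref{wein} does not give directly.

\begin{lem}
\label{bounded}
The surface $\Ga$ is real analytic and its curvatures are bounded.
\end{lem}

\begin{proof}
For $y\in\Ga$, the function $h$ is positive and harmonic in $B(y,R)$, and $h(y)=R$. Thus $|\na^2h|\le C$ on $\Ga$,
and it is enough to prove that $|\na h|\ge c$ on $\Ga$.

Since $\Delta w_1=w_1$ and $w_1(y)=e^{-R}$, we have $w_1\ge(1+c)\,e^{-R}$ at some point of $B(y,R/2)$. On the other hand,
$w_1\le e^{-R}$ in $\overline D$ and, by \eqref{hm},
\[
w_1\le e^{-R}+(1-e^{-R})(1-h/R)\ \mbox{ in }\ L.
\]
Therefore,
\begin{equation}
\label{nondeg}
\inf_{B(y,R/2)}h\le R-c\ \mbox{ for every }\ y\in\Ga.
\end{equation}

Suppose that $\na h(y_i)\to0$ for some $y_i\in\Ga$. Up to a subsequence, $\nu(y_i)$ tends to a vector $e$, and
$h(y_i+\cdot)$ converges locally uniformly in $B(0,R)$ to a harmonic function $h_\infty$, with $h_\infty(0)=R$ and $\na h_\infty(0)=0$.
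The ball of radius $R/4$ centered at $y_i-R\,\nu(y_i)/4$ is contained in $B(y_i,R)\cap B(T(y_i),R)$, and hence in $L$,
where $h\le R$. So $h_\infty\le R$ in $B(-Re/4,R/4)$. By Hopf's lemma, $h_\infty$ equals $R$ in that ball, and thus in $B(0,R)$.
This contradicts \eqref{nondeg}.
\end{proof}

\begin{cor}
\label{layer}
We have $\prod_j(1+Rk_j)=1$ on $\Ga$. The map
\[
(y,s)\mapsto y-(R-s)\,\nu(y)
\]
is a diffeomorphism of $\Ga\times[0,R]$ onto $\overline L$, under which $d=s$. Its Jacobian
$J(y,s)=\prod_j[1+(R-s)\,k_j(y)]$ satisfies
\begin{equation}
\label{J}
J(y,0)=J(y,R)=1,\qquad 1\le J\le C,\qquad\Delta d=J_s/J.
\end{equation}
\end{cor}

\begin{proof}
Consider the point $y$ in the first half of the proof of Lemma \ref{planar}. There, $\Ga$ is touched from outside $D$ by a ball of
radius larger than $R$, so that $y\in U$. By Lemmas \ref{small}(ii) and \ref{planar}, the product equals $1$ on $U$. Thus $U$ is
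non-empty, open and closed, that is, $U=\Ga$.

It follows that $\pa\Om=T(\Ga)$ is smooth. Moreover, $T$ is injective, because $\nu(y)$ is the inner normal to $\pa\Om$ at $T(y)$.
On the segment from $T(y)$ to $y$ we have $d=s$, and $T(y)$ is the only nearest point of $E$. Every point of $L$ lies on the normal
issuing from its nearest point of $E$, and hence on one of these segments. So the map is a bijection. It is a diffeomorphism since $J>0$.

Finally, $J\ge1$ because $\log J$ is concave in $s$, and $J\le C$ by Lemma \ref{bounded}. The formula for $\Delta d$ is the usual one in
normal coordinates.
\end{proof}

\begin{cor}
\label{flux}
We have $\pa_\nu h\le1$ on $\Ga$.
\end{cor}

\begin{proof}
By Corollary \ref{layer} and the inequality between arithmetic and geometric means, $H\ge0$ on $\Ga$. In $D$ we have
$d=R+\rho$, where $\rho=\dist(\cdot,\Ga)$. This function is locally semiconcave. Off the cut locus, and hence almost everywhere,
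\[
\Delta d=-\sum_j\frac{k_j}{1-\rho\,k_j}\le-H\le0,
\]
the curvatures being computed at the nearest point of $\Ga$. Thus $d$ is superharmonic in $D$, and $e^{-\la d}$ is a bounded subsolution
of $\Delta w=\la^2w$. It equals $w_\la$ on $\Ga$, so that $w_\la\ge e^{-\la d}$ in $D$ by the maximum principle.
Letting $\la\to0^+$, we obtain $h\le d$ in $D$, with equality on $\Ga$.
\end{proof}

The next result shows that a curved layer would carry a larger flux. It completes the proofs of Theorems \ref{th:second} and \ref{th:main}.

\begin{thm}
We have $J\equiv1$. Therefore $\Ga$ is a hyperplane and $\Om$ is a half-space.
\end{thm}

\begin{proof}
Set $m(y)=\max_s\,[J(y,s)-1]$. The function $J(y,\cdot)-1$ is a polynomial of degree at most $N-1$, and it is non-negative on $[0,R]$.
By \eqref{J} and the equivalence of norms on such polynomials,
\begin{equation}
\label{m}
|\Delta d|\le C\,m(y),\qquad\int_0^R(1-J^{-1})\,ds\ge c\,m(y).
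\end{equation}

By \eqref{hm}, $h$ vanishes on the smooth surface $\pa\Om$, and so it is smooth on $\overline L$. The function $g=h-d$ is bounded,
vanishes on $\pa L$ and solves $\Delta g=-\Delta d$. For $\beta=1+\sup_L|\Delta d|$, the non-negative functions
\[
\Phi=e^{\beta R}-e^{\beta d}\quad\mbox{ and }\quad e^{\beta R}-e^{\beta(R-d)}
\]
have Laplacian at most $-1$ in $L$. The maximum principle holds for bounded functions in $L$, since $\sigma$ is finite. It gives
$|g|\le C\min(d,R-d)$. By interior estimates for $h$ and $R-h$, we infer that $\na h$ is bounded in $L$.

For $0<\ep\le1$, we put
\[
\eta(x)=e^{-\ep\sqrt{1+|x|^2}},\qquad I=\int_\Ga\eta\,m\,dy,
\]
where $dy$ is the area element of $\Ga$. Then $|\na\eta|+|\Delta\eta|\le C\ep\,\eta$, and $\eta$ changes by at most a factor $e^R$ along each
normal segment. From now on, the constants do not depend on $\ep$. The area of $\Ga$ grows polynomially, because $J\ge1$. Hence
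all the integrals below converge, and integrations by parts leave no terms at infinity.

We first claim that, if $\ep$ is small, then
\begin{equation}
\label{L1}
\int_L\eta\,|g|\,dx\le C\,I.
\end{equation}
Indeed, for $\ep$ small we have $\Delta(\eta\,\Phi)\le-\eta/2$. For $\gamma>0$, the function $g_\gamma=\sqrt{g^2+\gamma^2}-\gamma$ vanishes on $\pa L$
together with its gradient, and $\Delta g_\gamma\ge-|\Delta d|$. Thus,
\[
\frac12\int_L\eta\,g_\gamma\,dx\le-\int_Lg_\gamma\,\Delta(\eta\,\Phi)\,dx=-\int_L\eta\,\Phi\,\Delta g_\gamma\,dx\le C\int_L\eta\,|\Delta d|\,dx.
\]
The claim follows from \eqref{m}, by letting $\gamma\to0$.

Now, Corollary \ref{flux} and Green's formula give
\begin{equation}
\label{green}
R\int_\Ga\eta\,dy\ge\int_\Ga\eta\,h\,\pa_\nu h\,dy=\int_L\eta\,|\na h|^2\,dx+\frac12\int_L\na\eta\cdot\na(h^2)\,dx.
\end{equation}
In the last integral, we write $h^2=(h^2-d^2)+d^2$. The function $h^2-d^2$ vanishes on $\pa L$ and is bounded in modulus by $2R\,|g|$.
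So, by \eqref{L1},
\[
\int_L\na\eta\cdot\na(h^2-d^2)\,dx=-\int_L(h^2-d^2)\,\Delta\eta\,dx=O(\ep I).
\]
Also, since $|J-1|\le m$,
\begin{align*}
\frac12\int_L\na\eta\cdot\na(d^2)\,dx&=\int_\Ga\int_0^Rs\,\eta_s\,ds\,dy+O(\ep I)\\
&=R\int_\Ga\eta\,dy-\int_\Ga\int_0^R\eta\,ds\,dy+O(\ep I).
\end{align*}
We insert these two formulas in \eqref{green} and use $|\na h|\ge|h_s|$, to get
\begin{equation}
\label{energy}
\int_\Ga\int_0^R\eta\,(J\,h_s^2-1)\,ds\,dy\le C\ep\,I.
\end{equation}

Since $J\,h_s^2\ge2h_s-J^{-1}$, we have $J\,h_s^2-1\ge2g_s+(1-J^{-1})$. Moreover, by \eqref{L1} and $J\ge1$,
\[
\int_\Ga\int_0^R\eta\,g_s\,ds\,dy=-\int_\Ga\int_0^R\eta_s\,g\,ds\,dy=O(\ep I).
\]
Therefore \eqref{energy} and \eqref{m} imply that $c\,I\le C\ep\,I$. If $\ep$ is small enough, this forces $I=0$, that is, $J\equiv1$.

Thus $\prod_j(1+rk_j)=1$ for every $r\in[0,R]$, and all the $k_j$ vanish. The closed connected surface $\Ga$ is then a hyperplane, and so is
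$\pa\Om=T(\Ga)$.
\end{proof}

\end{document}
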